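# Localization by Locally Symmetric Disorder in Chaotic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piecewise linear maps on the line with quenched random slopes have no local bias. They have been regarded as normally diffusive, with a diffusion coefficient close to a harmonic mean of the unperturbed one. We prove that for uniformly distributed slopes larger than two the diffusion coefficient is exactly zero, at every mean slope and every nonzero perturbation strength. The displacement after $n$ steps is of order $(\ln n)^2$ and follows the Kesten–Golosov law. The same holds for dichotomous disorder on an open parameter set that reaches down to zero perturbation strength. The cause is that three symmetric impurities can act together as a rectifier.

---

Transport through a frozen random medium in one dimension is commonly described by one of two scenarios. A random bias of zero mean creates a potential that wanders like a Brownian path, and a walker then covers only a distance of order $(\ln n)^2$ [1,2]. Symmetric random barriers, by contrast, leave diffusion normal. Radons showed that the first scenario occurs in chaotic maps with a random local bias [3]. Klages studied maps with random slopes as the deterministic counterpart of the second [4]. He argued that the symmetry of each cell excludes localization, described his simulations by a harmonic-mean formula, and asked for a proof of it. Subsequent work retained this picture [5]. Very recently, Liu *et al.* reported ultraslow diffusion in a disordered map without Markov structure and attributed it to local symmetry breaking [6].

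On the rigorous side, Sinai's theorem has been extended to walks with bounded jumps and to walks on strips [7]. These results need finitely many states per cell, which a continuous distribution of slopes does not provide. For non-Markov deterministic walks, Aimino and Liverani obtained a reduction to walks with weak memory, and Dolgopyat and Karagulyan proved central limit theorems under a strong drift [8].

Here we determine the long-time behavior of the model of Ref. [4] for uniform disorder, with no assumption of weak disorder or of a Markov partition. It belongs to the first scenario, although the symmetry of every cell is intact.

The dynamics is
$$x_{n+1}=M(x_n),\qquad M(x)=i+a_i(x-i)\quad\text{for }x\in I_i=[i-\tfrac12,\,i+\tfrac12). \tag{1}$$
The slopes $a_i$ form the *environment* $\omega$. They are independent, with a common law $\chi$ supported in $[a_-,a_+]\subset(2,\infty)$. Uniform disorder means that $\chi$ is uniform on $[a-da,a+da]$, and dichotomous disorder that $a_i=a\pm da$. We take $x_0$ uniform in $I_0$, write $\langle\cdot\rangle$ for this average at fixed $\omega$, and put $D=\lim\langle x_n^2\rangle/(2n)$. In terms of the fractal diffusion coefficient $D_0$ of the unperturbed map [9], the main formula of Ref. [4] is
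$$D\approx\Big[\int \frac{\chi(db)}{D_0(b)}\Big]^{-1}. \tag{2}$$
Our result is the following.

**Theorem.** *There is an open set $\mathcal O$ of pairs of slopes, containing $(4,8)$ and having every pair $(b,b)$ with $b>2$ in its closure, for which the following holds. Suppose that either*

*(i) the support of $\chi$ contains an interval, as it does for uniform disorder with any $da>0$, or*

*(ii) $\chi$ has atoms at $b$ and $b'$ for some $(b,b')\in\mathcal O$.*

*Then, for almost every environment,*
$$\langle x_n^2\rangle=O\big((\ln n)^4(\ln\ln\ln n)^2\big),\qquad\text{and hence}\quad D=0. \tag{3}$$
*Moreover, there are $\sigma>0$ and positions $m_n(\omega)$ such that $(x_n-m_n)/(\ln n)^2\to0$ in probability, jointly in $\omega$ and $x_0$. The law of $\sigma^2m_n/(\ln n)^2$ converges to the Kesten–Golosov law, with density*
$$\frac2\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\,e^{-(2k+1)^2\pi^2|y|/8}. \tag{4}$$

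Some condition on $\chi$ is necessary. If all slopes are odd integers, the cell index is a martingale with step variance $(a_i^2-1)/12$, and $\langle x_n^2\rangle$ grows linearly.

The mechanism can be seen by hand for $a=6$, $da=2$, one of the parameter values in Fig. 3(a) of Ref. [4]. Put slope 8 on $A=\{0,1,3\}$ and slope 4 elsewhere. Consider a density with value $\rho_i$ on $[i,i+1)$. The current through the integer $j$ vanishes if and only if
$$2\rho_{j-1}+\sum_{i\in A,\,i<j}v_{j-i}\,\rho_i=2\rho_j+\sum_{i\in A,\,i>j}v_{i-j}\,\rho_{i-1}, \tag{5}$$
where $(v_1,v_2,v_3)=(1,2,1)$ and all other $v_k$ are zero. The equations for $j=1,2$ fix $\rho_0:\rho_1:\rho_2$, and the remaining values follow recursively. Up to a factor,
$$(\rho_{-4},\dots,\rho_6)=(366,317,195,98,48,20,52,96,154,250,298),$$
with constant continuation on both sides. The cluster therefore sustains different densities on its two sides, like a step in a potential. Its mirror image produces the opposite step.

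To prove the theorem we construct a potential for arbitrary slopes, show that one rectifying cluster forces it to be Brownian, and then find such a cluster in every interval of slopes. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

We begin by extracting a random walk from Eq. (1), using Hofbauer's idea of following intervals [10]. Start uniformly in $J_0=I_i$, with probability denoted by $P_i$. Let $J_{n+1}$ be the intersection of $M(J_n)$ with the cell containing $x_{n+1}$. Given the cells visited, $x_n$ is uniform on $J_n$, so $(J_n)$ is a Markov chain. A history $J_0,\dots,J_n$ has probability $|J_n|/\Lambda_n$, where $\Lambda_n$ is the product of the $n$ slopes met.

Let $\tau$ be the first $n\ge1$ at which $J_n$ is a full cell. An interval has at most two successors that are not full, so
$$P_i(\tau>n)\le(2/a_-)^n. \tag{6}$$
The successive full cells form a random walk $Y$ on $\mathbb Z$ with kernel $p(i,j)$, whose steps we call *flights*. Three properties hold, with constants depending only on $a_\pm$.

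- A flight reaches distance $r$ with probability at most $Ce^{-\gamma r}$, since one iteration moves at most $a_+$ cells. Changing the slopes beyond distance $r$ from $i$ therefore changes $p(i,\cdot)$ by at most $Ce^{-\gamma r}$ in $\ell^1$.
- A flight from $i$ ends at either prescribed neighbor $i\pm1$, within $t_0$ iterations, with probability at least $\kappa>0$. Indeed, $M(I_i)$ contains a neighborhood of the fixed point $i\pm1$, which expands until it fills the cell.
- Call $\omega$ *stable* if no orbit starting at a point $i\pm a_i/2$ contains a half-integer. At a stable environment, histories of given length depend continuously on the slopes. By Eq. (6), so does $p(i,\cdot)$.

Let $T_j$ be the first positive time at which $Y=j$, and let $e(i,j)=P_i(T_j<T_i)$. The mean number of visits to $i$ before hitting $j$ is at most $1/e(i,j)$. For $t\ge t_0$ define
$$u_i^t=-\ln\min_\pm P_i(J_n=I_{i\pm1}\text{ for some }n\le t),$$
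and let $u^t[i,j]$ be the sum of these numbers over the sites from $i$ to $j$ inclusive. Each $u_i^t$ is at most $\ln(1/\kappa)$ and depends only on the slopes within distance $a_+t$ of $i$. If $Y$ is recurrent, then $u_i^t\downarrow0$ as $t\to\infty$.

The walk passes from $i$ to $j$ within $t|i-j|$ flights with probability at least $\exp(-u^t[i,j])$. Decomposing at the last visit to $i$ gives
$$1/e(i,j)\le t\,|i-j|\exp u^t[i,j]. \tag{7}$$

**Lemma 1.** *$Y$ is recurrent for almost every environment, and for every environment that is constant outside a finite set.*

*Proof.* Let $\mathcal G(i,j)$ be the mean number of visits to $j$ from $i$. Recurrence is a shift-invariant event, so suppose that $Y$ is transient for almost every $\omega$. The stationary sequence $\ln\mathcal G(i,i)$ has increments bounded by $2\ln(1/\kappa)$, and is therefore $o(|i|)$ by the ergodic theorem. Hence $\Sigma_k=\sum_i\mathcal G(i,i)e^{-\gamma|i-k|}$ is finite.

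The mean number of flights that cross $k$ and land at least $R$ beyond it is at most $C\Sigma_ke^{-\gamma R}$. In particular, $Y$ tends to $+\infty$ or to $-\infty$. By irreducibility, ergodicity and the reflection symmetry of the disorder, both limits have positive probability from every site.

For some $K$ there are infinitely many $k>0$ with $\Sigma_k\le K$ and $P_k(Y\to-\infty)\ge1/K$. For a large fixed $R$, the walk from 0 visits each such $[k,k+R]$ with probability at least $\frac12P_0(Y\to+\infty)$. Thus $P_0(T_k<\infty,\,Y\to-\infty)$ is bounded below along these $k$. This is impossible, because a path tending to $-\infty$ is bounded above.

For a constant slope, $Y$ is a symmetric walk of finite variance and hence recurrent. Now change finitely many slopes and suppose that $Y$ becomes transient. For large $t$, all but finitely many $u_i^t$ are below $\gamma/2$. Since $\mathcal G(0,i)e(i,0)\le\mathcal G(0,0)$, Eq. (7) gives $\sum_i\mathcal G(0,i)e^{-\gamma|i|}<\infty$. Almost every orbit would then meet the changed cells only finitely often. It would end up among the points whose unperturbed orbits never meet them. These points and their preimages form a null set, a contradiction. ∎

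A recurrent walk has an invariant measure $\pi$, unique up to a factor. The ratio $\pi_j/\pi_i$ is the mean number of visits to $j$ during an excursion from $i$, and $\pi_ie(i,j)=\pi_je(j,i)$. Dynkin's formula for one excursion gives, for bounded $f$,
$$\sum_j\pi_j\,(pf-f)(j)=0, \tag{8}$$
provided the negative terms are summable. We define the *potential* and its increments by
$$V(j)=\ln(\pi_0/\pi_j),\qquad\phi_j=V(j+1)-V(j),$$
so that $|\phi_j|\le\ln(1/\kappa)$. The next lemma shows that these increments are determined locally.

**Lemma 2.** *For each $t_1\ge t_0$ there is $\eta\in(0,\gamma/2]$ with the following property. Fix $t_2\ge t_0$, and call an environment $N$-tame if it is recurrent and*
$$u^{t_1}[-r,r]\le\gamma r/4,\qquad u^{t_2}[-r,r]\le\eta r/4\qquad\text{for all }r\ge N.$$
*Any two $N$-tame environments $\omega,\omega'$ satisfy*
$$|\phi_0-\phi_0'|\le Ce^{-\eta N}+Ce^{\eta N}\max_{|j|<2N}\|p(j,\cdot)-p'(j,\cdot)\|_1, \tag{9}$$
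*with $C=C(a_\pm,t_1,t_2)$. In particular, $|\phi_0-\phi_0'|\le Ce^{-\eta N}$ if they agree on $[-3N,3N]$.*

*Proof.* In the environment $\omega'$, let $g(j)$ be the probability of reaching 1 before 0, with $g(1)=1$ and $g(0)=0$. We first show that $g$ flattens exponentially.

Call $k\ge1$ *good* if $u^{t_1}[k,j]\le\gamma(j-k+1)/2$ for all $j\ge k$. For $r\ge N$, at least half of the sites in $[1,r]$ are good, by Pliss's argument [11]. Scan from 1 to the right. At a site that is not good, discard a violating interval starting there and continue after it. Stop once the scan covers some $[1,r']$ with $r'\ge r$. At most $2u^{t_1}[1,r']/\gamma\le r'/2$ sites have been discarded, and the others are good and lie in $[1,r]$.

Let $k$ be good, and start the walk at $j>k$. By Eq. (7), its first position in $(-\infty,k]$ is at most $k-y$ with probability at most
$$\sum_{i>k}Ce^{-\gamma(i-k+y)}/e'(i,k)\le Ce^{-\gamma y}.$$
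Choose $R$ so that this bound is at most $1/2$ at $y=R$, and suppose $k>R$. From that first position let the walk make $R$ more flights, stopping on $\{0,1,k\}$. Its final position $Z$ satisfies
$$g(j)=E\,g(Z),\qquad P(Z=k)\ge\delta:=\kappa^R/2,\qquad P(Z\le k-y)\le Ce^{-\gamma y/2}.$$

Let $\operatorname{osc}(k)\le1$ be the oscillation of $g$ on $(k,\infty)$. Compare two starting points and remove their common mass $\delta$ at $k$. This gives
$$\operatorname{osc}(k)\le(1-\delta)\,E\operatorname{osc}(k-X),$$
where $X\ge1$ is an integer random variable with a fixed exponential tail. Choose $c>0$ with $(1-\delta)Ee^{cX}\le1$. Since $\operatorname{osc}$ is nonincreasing, induction on $k$ gives $\operatorname{osc}(k)\le e^{-c\,\#(k)}$, where $\#(k)$ counts the good sites in $(R,k]$. Thus $\operatorname{osc}(r)\le Ce^{-cr/2}$ for $r\ge N$. The same argument applies on the left.

Consequently $\psi=(p-p')g$ obeys $|\psi(j)|\le Ce^{-\eta|j|}$ for $|j|\ge2N$, where $\eta=\min(c/4,\gamma/2)$. The function $p'g-g$ equals $e'(0,1)$ at 0, equals $-e'(1,0)$ at 1, and vanishes elsewhere. Applying Eq. (8) to $g$ in the environment $\omega$ yields
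$$\frac{\pi_1}{\pi_0}-\frac{\pi_1'}{\pi_0'}=\frac1{e'(1,0)}\sum_j\frac{\pi_j}{\pi_0}\,\psi(j). \tag{10}$$
The sum converges, because Eq. (7) gives $\pi_j/\pi_0\le t_2(|j|+1)e^{\eta\max(|j|,N)/4}$. Splitting it at $|j|=2N$ and using $e'(1,0)\ge\kappa$ proves Eq. (9). ∎

Given $\chi$ and a slope $b$, Lemma 1 lets us choose first $t_1$ and then $t_2$ so that
$$\mathbb E\,u_0^{t_1}<\gamma/16,\qquad\mathbb E\,u_0^{t_2}<\eta/16,$$
where $\mathbb E$ is the disorder average. We require the same inequalities for the constant environment $b$. The $u_i^t$ are bounded and finitely dependent, so by Hoeffding's inequality $N$-tameness fails with probability at most $Ce^{-cN}$. Resampling the distant slopes and using Lemma 2 gives
$$\big\|\phi_0-\mathbb E[\phi_0\mid a_i,\ |i|\le r]\big\|_2\le Ce^{-cr}. \tag{11}$$
Also $\mathbb E\phi_0=0$ by reflection.

For a centered, square-integrable function of an i.i.d. sequence, summability of the errors in Eq. (11) implies the invariance principle [12]. That is, the limit
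$$\sigma^2=\lim_{\ell\to\infty}\mathbb E\,V(\ell)^2/\ell$$
exists, and if it is positive then $V(\lfloor\ell y\rfloor)/(\sigma\sqrt\ell)$ converges in law to two-sided Brownian motion. It remains to decide whether $\sigma>0$.

Consider the *impurity environment* $\omega^*$, with slope $b'$ on a finite set $A$ and slope $b$ elsewhere. For all large $N$ it is $N$-tame around every site. In the constant environment $\phi\equiv0$, so Lemma 2 gives $|\phi_j(\omega^*)|\le Ce^{-c|j|}$. Hence the *step*
$$\Delta(b,b',A)=\sum_j\phi_j(\omega^*)=\ln(\pi_{-\infty}/\pi_{+\infty}) \tag{12}$$
is well defined.

If $\omega^*$ is stable, then so is the constant environment $b$, as one sees from orbits started far from $A$. The tameness bounds are then uniform for nearby pairs of slopes. By Eq. (9), every $\phi_j$, and also $\Delta$, is continuous at $(b,b')$.

**Lemma 3.** *Let $\Delta(b,b',A)\ne0$. Suppose that $b,b'$ are atoms of $\chi$, or that they lie in its support and $\omega^*$ is stable. Then $\sigma>0$.*

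*Proof.* We bound the fluctuations from below by conditioning on blocks, in the manner of Aizenman and Wehr [13]. For $B=[-L,L]\supset A$ put
$$\Theta_B=\sum_j\mathbb E[\phi_j\mid a_i,\ i\in B].$$
This series converges in $L^2$ by Eq. (11). The projections of $V(\ell)$ onto disjoint translates of $B$ are orthogonal, so $\sigma^2\ge\|\Theta_B\|_2^2/|B|$. If $\sigma=0$, every $\Theta_B$ therefore vanishes almost surely.

Draw $\omega$ conditioned on its slopes in $B$ being within $\zeta$ of those of $\omega^*$. Obtain $\omega'$ from it by redrawing the slopes on $A$, conditioned to be within $\zeta$ of $b$. For atoms take $\zeta=0$. Otherwise take $\zeta=\zeta(L)>0$, tending to zero sufficiently fast. Both conditionings have positive probability, so both environments are almost surely recurrent, and
$$\sum_j\mathbb E[\phi_j(\omega)-\phi_j(\omega')]=0.$$

The conditioned slopes are still independent. By the choice of $\zeta$, the means of $u_i^{t_1}$ and $u_i^{t_2}$ stay below $\gamma/16$ and $\eta/16$, except at a bounded number of sites near $A$ and near $\pm L$. Thus $N$-tameness around any site fails with probability at most $Ce^{-cN}$, uniformly in $L$.

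The two environments differ only on $A$, so Lemma 2 bounds the $j$th term of the sum by $Ce^{-c|j|}$. By Eq. (9), that term tends to $\phi_j(\omega^*)-0$ as $L\to\infty$. Hence $\Delta=0$, a contradiction. ∎

We now show that rectifiers exist arbitrarily close to every unperturbed map.

**Lemma 4.** *Every interval in $(2,\infty)$ contains slopes $b,b'$ such that, for some $R$, the impurity environment with $A=\{-R,0,2R\}$ is stable and has $\Delta\ne0$.*

*Proof.* We first choose $b$, then derive an exact formula for the step, and finally expand it in $\epsilon=b'-b$.

For the constant slope $b$, follow the right edge of $I_0$, that is, the orbit $y_0=\frac12-$, $y_1=b/2,\dots$. Write $y_k=i_k+\xi_k$, with $i_k$ the cell index, so that $i_0=0$ and $\xi_0=\frac12$. Call $b$ a *landing slope* if this orbit avoids half-integers after the start and reaches an integer, first at time $q$. Such a $b$ is algebraic. Define the weights
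$$w_m=\sum_{k<q,\ i_k=m}\xi_k\,b^{-k-1}.$$

As long as the cells visited do not change, $dy_k/db=b^k\sum_{j<k}\xi_jb^{-j-1}$. The last sum, and also $w_0$, is at least $(b-2)/[2b(b-1)]>0$. Hence the ratio of successive derivatives tends to $b$.

Now follow the image of a parameter interval under $y_k$. If it contains no integer, it is cut by at most one half-integer, and we keep the longer part. The lengths eventually grow by a factor bounded below by a number larger than one, since $b>2$. So an integer must be reached, and landing slopes are dense.

A landing orbit can be prolonged by one cell in either direction. Suppose it lands on $m$. For large $T$ there is a nearby slope $\beta$ with $y_q(\beta)=m\pm\beta^{-T}$. The new orbit stays in $I_m$ for $T$ iterations and then lands on $m\pm1$. This adds $\pm T\beta^{-T-q-1}$ to $w_m$, while the earlier contributions change arbitrarily little. If $I_m$ had not been visited before, its weight thus acquires the sign of the exit direction and is as small as we wish.

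Choose $R$ such that the original orbit stays in cells strictly between $-R$ and $R$. Prolong it left to $-R$, right to $R$, once to the left, and then right to $2R+1$. Taking each change small enough, we obtain a landing slope $b$ in the given interval, with $w$ supported in $[-R,2R]$ and
$$w_0>2w_{-R}>-4w_R>8w_{2R}>0. \tag{13}$$

Next, work in the impurity environment with this $b$. For the orbit $x_k=i_k+\xi_k$ of a point $x$, introduce a series of Takagi type [9],
$$S(x)=\sum_{k\ge0}\frac{(a_{i_k}-1)\,\xi_k^2}{2\Lambda_k},\qquad F(x)=\frac{x^2}2+S(x).$$
It is bounded and has one-sided limits everywhere. Direct substitution gives
$$F(Mx)-F(i)=a_i\,[F(x)-F(i)]\qquad(x\in I_i). \tag{14}$$
The unperturbed function $S_b$ is even, periodic and continuous, because $|\xi_{k+1}|=\operatorname{dist}(b|\xi_k|,\mathbb Z)$. The perturbed $S$ has jumps
$$d_j=S\big((j+\tfrac12)+\big)-S\big((j+\tfrac12)-\big).$$
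Since $b$ is a landing slope, these vanish outside a finite set independent of $\epsilon$.

For an interval $J$ with endpoints $x<y$, put $\nu(J)=F(y-)-F(x+)$, and let $h(i)=\nu(I_i)$. Then $h(i)=i$ for large $|i|$. For $J\subset I_i$, Eq. (14) gives $\nu(MJ)=a_i\nu(J)$. On the other hand, $\nu(MJ)$ is the sum of $\nu$ over the successors of $J$, plus the jumps at the cuts. Iterating up to time $\tau$ yields
$$h(i)-ph(i)=\sum_jn(i,j)\,d_j.$$
Here $n(i,j)$ is the sum of $1/\Lambda_{k+1}$ over the histories $J_0=I_i,\dots,J_k$ with $k<\tau$ for which $j+\frac12$ is interior to $M(J_k)$. The remainder after $k$ iterations is $O\big((|i|+k)(2/a_-)^k\big)$, and $n(i,j)\le Ce^{-c|i-j|}$.

Apply Eq. (8) to the function equal to $h$ on $[-K,K]$ and to $\pm K$ outside, and let $K\to\infty$. Near $\pm K$ the kernel tends to the unperturbed symmetric one, whose variance we call $s^2$. The two kinks therefore contribute $\mp s^2\pi_{\pm\infty}/2$, and we obtain the exact formula
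$$\frac{s^2}2\,(\pi_{-\infty}-\pi_{+\infty})=\sum_j\varrho_j\,d_j,\qquad\varrho_j=\sum_i\pi_i\,n(i,j). \tag{15}$$
Normalize $\pi_0=1$ and let $\epsilon\downarrow0$. The constant environment $b$ is stable, so $\pi_i\to1$ uniformly in $i$, and every $\varrho_j$ tends to the same $\varrho>0$.

It remains to expand the jumps. By Eq. (14), $\Psi(y)=b^kF_b(b^{-k}y)$ is independent of $k$ for large $k$. This function is even, continuous and positive for $y\ne0$, and $\Psi(by)=b\Psi(y)$. We claim that
$$S(i+y)=\Psi(y)+o(\epsilon)\qquad\text{uniformly for }i\in\mathbb Z,\ |y|\le C\epsilon. \tag{16}$$

The recursion $S(x)=(a_i-1)(x-i)^2/2+S(Mx)/a_i$ and the uniform continuity of $S_b$ give
$$\sup|S-S_b|\le o(1)+\sup|S-S_b|/a_-.$$
So $S\to S_b$ uniformly. The function $\Phi(y)=y^2/2+S(i+y)$ satisfies $\Phi(y)=a_i^{-k}\Phi(a_i^ky)$ as long as $|a_i^ky|<\frac12$. Choose $k$ with $b^k\epsilon$ between two small positive constants. Then $(a_i/b)^k\to1$, so $\Phi(y)=b^{-k}[\Psi(b^ky)+o(1)]$. This proves Eq. (16).

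Put $\epsilon_i=a_i-b$. After $q$ iterations, the orbit of the right edge of $I_j$ misses its landing point by $b^q\sum_mw_m\epsilon_{j+m}+O(\epsilon^2)$. The first $q$ terms of $S$ are smooth in the slopes, and Eq. (16) gives the rest. Hence, for certain coefficients $\alpha_m$,
$$S\big((j+\tfrac12)-\big)=S_b(\tfrac12)+\sum_m\alpha_m\epsilon_{j+m}+\Psi\Big(\sum_mw_m\epsilon_{j+m}\Big)+o(\epsilon).$$
The left edge gives the same expression with $\epsilon_{j-m}$ in place of $\epsilon_{j+m}$. Thus $d_j=O(\epsilon)$, and the linear terms cancel in $\sum_jd_j$. Equation (15) becomes
$$\Delta=\frac{2\varrho}{s^2}\,Q(\epsilon)+o(\epsilon),\qquad Q(\epsilon)=\sum_j\Big[\Psi\Big(\epsilon\sum_{i\in A}w_{j-i}\Big)-\Psi\Big(\epsilon\sum_{i\in A}w_{i-j}\Big)\Big]. \tag{17}$$

The function $Q(\epsilon)/\epsilon$ is continuous and periodic in $\ln\epsilon$. The average of $\Psi(\epsilon y)/\epsilon$ over one period is a positive constant times $|y|$. The average of $Q(\epsilon)/\epsilon$ is therefore a positive multiple of
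$$\Gamma=\sum_j\Big[\Big|\sum_{i\in A}w_{j-i}\Big|-\Big|\sum_{i\in A}w_{i-j}\Big|\Big].$$

Expand each absolute value by inclusion and exclusion. The terms involving one or two impurities cancel after reflecting $j$. The three-impurity term is
$$K(x,y,z)=|x+y+z|-|x+y|-|x+z|-|y+z|+|x|+|y|+|z|,$$
which vanishes if any argument is zero. For $A=\{-R,0,2R\}$, only $j=R$ survives in the first sum and only $j=0$ in the second. So
$$\Gamma=K(w_{-R},w_R,w_{2R})-K(w_0,w_{-R},w_{2R}).$$
If $|x|>2|y|>4|z|$, then $K=|z|-z\operatorname{sgn}y$. By Eq. (13), $\Gamma=2w_{2R}>0$.

It follows that $\Delta>0$ on a sequence of $\epsilon$-intervals accumulating at zero. Choose a transcendental $\epsilon$ in one of them. An edge orbit is unperturbed until it meets an impurity away from the center of that cell. From then on its points are nonconstant polynomials in $\epsilon$ with algebraic coefficients, and so are never half-integers. Hence $\omega^*$ is stable. ∎

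Lemmas 3 and 4 give $\sigma>0$ in case (i). Define $\mathcal O$ as the interior of the set of pairs $(b,b')$ for which $\Delta\ne0$ for some $A$. Lemma 3 gives $\sigma>0$ in case (ii). By the continuity of $\Delta$, the pairs of Lemma 4 belong to $\mathcal O$, so its closure contains the diagonal.

To see that $(4,8)\in\mathcal O$, let $\Pi(J)$ be the mean number of visits to $J$ during a flight started from the measure $\pi$. This is an invariant measure of the chain $(J_n)$, with $\Pi(I_j)=\pi_j$. It gives the invariant density $\sum_J\Pi(J)\mathbf 1_J/|J|$ of $M$.

In our example all images $M(J)$ have integer endpoints, so this density is constant on each $[i,i+1)$. At $\pm\infty$ it tends to a common multiple of $\pi_{\pm\infty}$. Its current thus vanishes at infinity, and hence everywhere. It therefore solves Eq. (5), and $\Delta=\ln(183/149)$. The example is stable, so $(4,8)\in\mathcal O$.

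We finally deduce localization from $\sigma>0$, following Sinai's valley argument [1]. Two estimates are needed. First, the invariance of $\Pi$ gives, at every time $k$,
$$P_i(J_k=I_j)\le e^{V(i)-V(j)}. \tag{18}$$
Second, let $f$ be the probability of reaching $m$ before $i$, with $f(i)=0$ and $f(m)=1$. Applying Eq. (8) to $f^2$ gives
$$\sum_{j,k}\pi_j\,p(j,k)\,[f(k)-f(j)]^2=2\pi_i\,e(i,m).$$
Keeping only nearest neighbors and using the Cauchy–Schwarz inequality yields a capacity bound of the kind known for nonreversible chains [14],
$$\frac1{e(i,m)}\le\frac2\kappa\sum_{j\text{ from }i\text{ to }m}e^{V(j)-V(i)}. \tag{19}$$

*Proof of Eq. (3).* By Eq. (6) there is $\lambda=O(\ln n)$ such that, except with probability $n^{-2}$, none of the first $n$ flights reaches distance $\lambda$. Suppose that $V(j)-V(i)\ge K\ln n$ for some $0\le i<j$. For large $K$ this forces $j-i>\lambda$. To pass $j+\lambda$ by short flights, the walk must visit $[i,i+\lambda]$ and later $[j,j+\lambda]$. By Eq. (18), doing so within $n$ iterations has probability at most
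$$n(\lambda+1)^2\kappa^{-2\lambda}n^{-K},$$
which is below $n^{-2}$ for large $K$. Since $|x_n|\le a_+(n+1)$ always, such barriers within distance $\ell$ on both sides imply $\langle x_n^2\rangle=O\big((\ell+\ln n)^2\big)$.

To find them, let $H=2^k$ with $H/2<\ln n\le H$. Take $2\lceil10\ln k\rceil$ consecutive blocks of length $K'H^2$. For large $K'$ and $k$, the central limit theorem shows that $V$ rises by $KH+1$ across any given block with probability at least $1/3$.

Replace each $\phi_j$ by its conditional expectation given the slopes within distance $H$. By Eq. (11), this changes all the block increments by less than $1/2$, except with probability $O(e^{-cH})$. After the replacement, alternate blocks are independent. The probability that no block contains a barrier is thus at most $(3/4)^{10\ln k}+O(e^{-cH})$, which is summable in $k$. The left side is treated in the same way. The Borel–Cantelli lemma gives $\ell=O\big((\ln n)^2\ln\ln\ln n\big)$, which proves Eq. (3). ∎

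*Proof of the limit law.* Now put $H=\ln n$. By Skorokhod's representation we may assume that $V(\lfloor H^2y/\sigma^2\rfloor)/H$ converges almost surely, locally uniformly, to a two-sided Brownian motion.

Almost surely, the Brownian path has a valley $\mathsf l<\mathsf m<\mathsf r$ with $\mathsf l<0<\mathsf r$ and the following properties [2,15]. The point $\mathsf m$ is the unique minimum in $[\mathsf l,\mathsf r]$. Each endpoint is the unique maximum on its side of $\mathsf m$ and lies more than 1 above the minimum. Every climb on the way from a point of the valley to $\mathsf m$ is smaller than 1. The law of $\mathsf m$ has the density (4).

Let $l,m,r$ be the corresponding sites, and suppose by symmetry that $\mathsf m>0$. For some $\delta>0$ and all large $n$,
$$\min\{V(l),V(r)\}\ge V(m)+(1+\delta)H,\qquad V(l)\ge\max_{[0,m]}V+\delta H,$$
$$V(j)-V(i)\le(1-\delta)H\qquad(l\le i\le j\le m).$$
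Surround each of $l,m,r$ by a zone of radius $H^{3/2}$, on which $V$ varies by $o(H)$. With probability tending to one, each of the first $n$ flights lasts fewer than $H^{3/2}/a_+$ iterations, so no zone is jumped over.

By Eq. (19), the mean number of visits to a site $i$ in the zone of $l$ before $T_m$ is at most
$$\frac{\pi_i}{\pi_0\,e(0,m)}\le n^{-\delta+o(1)}.$$
Likewise, the mean number of visits to $[l,m]$ before $T_m$ is at most $n^{1-\delta+o(1)}$. With probability tending to one, the walk therefore reaches the zone of $m$ before iteration $n$, without visiting the zone of $l$.

Apply Eq. (18) from the point of arrival. The probability of visiting the zone of $l$ or $r$ in the remaining time is at most $n^{-\delta+o(1)}$. Now fix $\theta>0$. At sites of $[l,r]$ farther than $\theta H^2$ from $m$, the potential exceeds $V(m)$ by at least $\delta'H$, for some $\delta'>0$. The probability of a full cell at such a site during the last $H^{3/2}$ iterations is thus at most $n^{-\delta'+o(1)}$.

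Hence $\sigma^2x_n/H^2\to\mathsf m$ in probability, for almost every realization of the coupled environments. Taking for $m_n(\omega)$ a median of $x_n$ completes the proof of the theorem. ∎

Three remarks are in order.

(a) Under the hypotheses of the theorem, Eq. (2) cannot hold as a long-time law, and no higher-order correction that leaves $D$ positive can repair it. At fixed $n$, however, $\langle x_n^2\rangle$ is continuous in the slopes. For uniform disorder the limits $da\to0$ and $n\to\infty$ therefore do not commute.

(b) The theorem is compatible with the simulations of Ref. [4], which ran for at most $5\times10^4$ steps. Heuristically, the potential is felt only beyond $\sigma^{-2}$ cells, that is, after about $\sigma^{-4}/D_0$ steps. Moreover, at an even slope such as $a=6$, only $w_0$ is nonzero and the leading term in Eq. (17) vanishes. Equation (2) may well describe the transient before this crossover, but we have not proved that.

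(c) Uniform disorder is settled for all $a-da>2$, whereas for dichotomous disorder we have not classified all pairs of slopes. Lemma 3 reduces localization for a given pair to finding one cluster with a nonzero step. We expect such a cluster to exist for all but an exceptional set of pairs, which includes the pairs of odd integers.

---

[1] Ya. G. Sinai, Theory Probab. Appl. **27**, 256 (1982).

[2] A. O. Golosov, Commun. Math. Phys. **92**, 491 (1984); H. Kesten, Physica A **138**, 299 (1986).

[3] G. Radons, Phys. Rev. Lett. **77**, 4748 (1996).

[4] R. Klages, Phys. Rev. E **65**, 055203(R) (2002); arXiv:nlin/0108031. Figure numbers refer to the arXiv version.

[5] R. Klages, Europhys. Lett. **57**, 796 (2002); *Microscopic Chaos, Fractals and Transport in Nonequilibrium Statistical Mechanics* (World Scientific, Singapore, 2007).

[6] J. Liu, R. Klages, H. Wang, and K. Sun, *Ultraslow diffusion emerging from local symmetry breaking in quenched disorder*, arXiv:2611.00831.

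[7] J. Brémont, C. R. Math. Acad. Sci. Paris **338**, 895 (2004); E. Bolthausen and I. Goldsheid, Commun. Math. Phys. **278**, 253 (2008). The principle that a nondegenerate Brownian potential yields Sinai behavior beyond nearest-neighbor walks is established in these works.

[8] R. Aimino and C. Liverani, Ann. Probab. **48**, 2212 (2020); D. Dolgopyat and D. Karagulyan, arXiv:2008.03816.

[9] R. Klages and J. R. Dorfman, Phys. Rev. Lett. **74**, 387 (1995); G. Keller, P. J. Howard, and R. Klages, Nonlinearity **21**, 1719 (2008). Series along edge orbits were used for the unperturbed map by J. Groeneveld and R. Klages, J. Stat. Phys. **109**, 821 (2002).

[10] F. Hofbauer, Israel J. Math. **34**, 213 (1979).

[11] V. A. Pliss, Differ. Uravn. **8**, 972 (1972).

[12] P. Billingsley, *Convergence of Probability Measures* (Wiley, New York, 1968), Theorem 21.1.

[13] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

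[14] A. Gaudillière and C. Landim, Probab. Theory Relat. Fields **158**, 55 (2014).

[15] J. Neveu and J. Pitman, in *Séminaire de Probabilités XXIII*, Lecture Notes in Mathematics Vol. 1372 (Springer, Berlin, 1989), p. 239.
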